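\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\MM{{\mathcal M}}
\newcommand\GG{{\mathcal G}}
\newcommand\vf{{\mathbf f}}
\newcommand\vg{{\mathbf g}}
\newcommand\vh{{\mathbf h}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Frame estimates for Hermite functions]{An elementary proof of the
simultaneous frame estimates for Hermite functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of F\"uhr's frame bound estimates for the
vector-valued Gabor systems generated by the first $d+1$ Hermite functions.
It uses only Plancherel's theorem on the line, the fundamental theorem of
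calculus and the Hermite differential equation. The previously unspecified
constant can be taken to be $1/18$. The same argument covers Schwartz windows
and irregular sampling sets.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note gives an elementary proof of the frame estimates obtained by F\"uhr
in \cite{Fu}. The setting is the Hilbert space ${\rm L}^2(\RR;\CC^n)$ of
vectors $\vf=(f_1,\ldots,f_n)$, with scalar product
$\langle \vg,\vf\rangle=\sum_i\langle g_i,f_i\rangle$. Operators on scalar
functions act on such vectors componentwise. This applies in particular to
the translations and modulations
\[
 (T_x\varphi)(t)=\varphi(t-x),\qquad
 (M_\xi\varphi)(t)=e^{2\pi i\xi t}\varphi(t).
\]
For $\gamma=(x,\xi)\in\RR^2$ we write $\vf_\gamma=T_xM_\xi\vf$. A window $\vf$
and a countable set $\Gamma\subset\RR^2$ generate the {\em Gabor system}
$\GG(\vf,\Gamma)=(\vf_\gamma)_{\gamma\in\Gamma}$. It is a {\em frame} with
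{\em bounds} $0<A\le B$ if
\[
 A\|\vg\|^2\le\sum_{\gamma\in\Gamma}|\langle\vg,\vf_\gamma\rangle|^2
 \le B\|\vg\|^2\qquad\mbox{for all }\vg\in{\rm L}^2(\RR;\CC^n).
\]

The windows of main interest are
$\vh^d=(h_0,\ldots,h_d)\in{\rm L}^2(\RR;\CC^{d+1})$, built from the Hermite
functions
\[
 h_k(t)=\frac{(-1)^k}{\sqrt{2^kk!\sqrt\pi}}\;e^{t^2/2}\,
 \frac{d^k}{dt^k}e^{-t^2}.
\]
Each $h_k$ is $e^{-t^2/2}$ times a polynomial of degree $k$. Beyond this, we
only need the classical facts \cite[Section 6.4]{Fo} that the $h_k$ are
orthonormal and satisfy
\begin{equation}\label{eqn:hermite}
 -h_k''(t)+t^2h_k(t)=(2k+1)h_k(t).
\end{equation}

Following \cite{Fu}, we measure the mesh of a lattice $\MM(\ZZ^2)$, where
$\MM\in{\rm GL}(2,\RR)$, by
\[
 \|\MM\|=\sup\{\|\MM z\|_2:\|z\|_\infty\le 1/2\}.
\]
Let us call $C\in(0,1]$ {\em admissible} for $\vf$ if, whenever $\|\MM\|<C$,
the system $\GG(\vf,\MM(\ZZ^2))$ is a frame with bounds
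\[
 \frac{1}{|\det\MM|}\left(1-\frac{\|\MM\|}{C}\right)^2
 \qquad\mbox{and}\qquad
 \frac{1}{|\det\MM|}\left(1+\frac{\|\MM\|}{C}\right)^2.
\]
The first result of \cite{Fu} says that such constants exist.

\begin{thm}\label{thm:main1}
Every window $\vf$ whose components are orthonormal Schwartz functions has an
admissible constant.
\end{thm}

Denote the supremum of the admissible constants by $C^*_{\vf}$. The main
theorem of \cite{Fu} asserts that there is a positive constant
$C_{\mathbb H}\le1$ with $C^*_{\vh^d}\ge C_{\mathbb H}/\sqrt{2d+1}$ for all
$d$. We prove it in the following explicit form.

\begin{thm}\label{thm:main2}
For every $d\in\NN_0$, the constant $1/(18\sqrt{2d+1})$ is admissible for
$\vh^d$. In particular,
\[
 C^*_{\vh^d}\ge\frac{1}{18\sqrt{2d+1}}.
\]
\end{thm}

\section{Method of proof: Differentiating the window}

In \cite{Fu} the two theorems have separate proofs. The proof of the second
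starts from a sampling theorem for the Paley--Wiener space of the
sub-Laplacian on the Heisenberg group \cite{FuGr}. The operator-valued
Plancherel transform turns this into frame estimates for almost every dilate
of a lattice. A continuity theorem of Feichtinger and Kaiblinger \cite{FeKa}
then removes the exceptional dilates. None of these three steps is needed
below.

We compare the function $F(z)=|\langle\vg,\vf_z\rangle|$ on $\RR^2$ with the
step function made from its samples. A small time or frequency shift is
controlled by applying one of the operators
\[
 (D\varphi)(t)=\varphi'(t),\qquad (X\varphi)(t)=t\varphi(t)
\]
to the window. The error is therefore dominated by local integrals of three
functions of the same kind as $F$, with windows $D\vf$, $X\vf$ and $DX\vf$.

It matters how these three functions are estimated. Adding up scalar
estimates over the components would bring in
$\|D\vh^d\|=(d+1)/\sqrt2$, and would give a threshold of order $1/d$ only.
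Plancherel's theorem shows, however, that the relevant quantity is the
{\em operator norm} of $D$ on the span of the components, and likewise for $X$
and $DX$. For Hermite functions, (\ref{eqn:hermite}) bounds these norms at
once.

The ingredients have precedents. Comparison with step functions is the
oscillation method of Feichtinger and Gr\"ochenig \cite{FeGr}. It is also
used in \cite{FuGr}, together with Bernstein-type inequalities, and in the
proof of Theorem \ref{thm:main1} in \cite{Fu}. The idea of moving the
derivatives onto the window, one variable at a time, comes from Sun and Zhou
\cite{SZ1,SZ2}. They combined it with Wirtinger's inequality to obtain
explicit bounds for scalar-valued irregular Gabor frames. For Hermite
windows, our bounds on the three functions can be read as low-order versions
of the magnetic Bernstein inequalities of Pfeiffer and T\"aufer \cite{PT}.
What this note adds is the observation that the direct approach, formulated
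with operator norms, already gives the correct dependence on $d$.

\section{Proof of Theorem \ref{thm:main1}}

Let $\vf=(f_1,\ldots,f_n)$ have orthonormal components in
$\mathcal S(\RR)$, and let $E$ be their span. For a linear operator $L$ on
$\mathcal S(\RR)$, put
$\|L\|_E=\max\{\|L\varphi\|_2:\varphi\in E,\ \|\varphi\|_2=1\}$. For $r>0$,
define
\begin{equation}\label{eqn:eps}
 \varepsilon_{\vf}(r)=2r\,\|D\|_E+4\pi r\,\|X\|_E+8\pi r^2\,\|DX\|_E.
\end{equation}
Both theorems follow from the next estimate, in which $|K|$ denotes Lebesgue
measure.

\begin{prop}\label{prop:samp}
Let $\Gamma\subset\RR^2$ be countable, and let $(K_\gamma)_{\gamma\in\Gamma}$
be a Borel partition of $\RR^2$ with $K_\gamma\subset\gamma+[-r,r]^2$. Then,
for all $\vg\in{\rm L}^2(\RR;\CC^n)$,
\[
 \bigg|\Big(\sum_{\gamma\in\Gamma}|K_\gamma|\,
 |\langle\vg,\vf_\gamma\rangle|^2\Big)^{1/2}-\|\vg\|\bigg|
 \le\varepsilon_{\vf}(r)\,\|\vg\|.
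\]
\end{prop}

\begin{proof}
Put $F_L(x,\xi)=|\langle\vg,T_xM_\xi L\vf\rangle|$ and $F=F_{\rm Id}$. The
order of $T_x$ and $M_\xi$ is irrelevant in this definition, since they
commute up to a factor of modulus one.

We first estimate the norm of $F_L$. For fixed $x$, the function
$F_L(x,\cdot)$ is the modulus of the Fourier transform of
$t\mapsto\sum_i g_i(t)\overline{(Lf_i)(t-x)}$. By the theorems of Plancherel
and Tonelli,
\[
 \|F_L\|_2^2
 =\int_\RR\int_\RR\Big|\sum_i\overline{g_i(t)}\,(Lf_i)(t-x)\Big|^2dx\,dt
 =\int_\RR\Big\|L\Big(\sum_i\overline{g_i(t)}\,f_i\Big)\Big\|_2^2\,dt.
\]
For fixed $t$, the function $\sum_i\overline{g_i(t)}f_i$ lies in $E$ and has
squared norm $\sum_i|g_i(t)|^2$. Hence
\begin{equation}\label{eqn:norms}
 \|F\|_2=\|\vg\|,\qquad \|F_L\|_2\le\|L\|_E\,\|\vg\|.
\end{equation}

Next we bound the increments of $F$ by means of the operators
\[
 I_1G(x,\xi)=\int_{-r}^rG(x+s,\xi)\,ds,\qquad
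 I_2G(x,\xi)=\int_{-r}^rG(x,\xi+s)\,ds.
\]
By Minkowski's inequality, both have norm at most $2r$ on
${\rm L}^2(\RR^2)$. For $\varphi\in\mathcal S(\RR)$ we have, as derivatives
in ${\rm L}^2(\RR)$,
\[
 \partial_x(M_\xi T_x\varphi)=-M_\xi T_xD\varphi,\qquad
 \partial_\xi(T_xM_\xi\varphi)=2\pi i\,T_xM_\xi X\varphi.
\]
So for $|a|,|b|\le r$, the fundamental theorem of calculus and the reverse
triangle inequality give
\begin{align}
 |F_L(x+a,\xi)-F_L(x,\xi)|&\le I_1F_{DL}(x,\xi),\label{eqn:time}\\
 |F_L(x,\xi+b)-F_L(x,\xi)|&\le 2\pi\,I_2F_{XL}(x,\xi).\label{eqn:freq}
\end{align}
We apply (\ref{eqn:time}) and (\ref{eqn:freq}) with $L={\rm Id}$, and then
(\ref{eqn:time}) with $L=X$ under the integral $I_2$:
\begin{equation}\label{eqn:osc}
\begin{split}
 |F(x+a,\xi+b)-F(x,\xi)|
 &\le I_1F_D(x,\xi)+2\pi\,I_2F_X(x+a,\xi)\\
 &\le\big(I_1F_D+2\pi\,I_2F_X+2\pi\,I_2I_1F_{DX}\big)(x,\xi).
\end{split}
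\end{equation}

Finally, let $S=\sum_\gamma F(\gamma)\mathbf 1_{K_\gamma}$. If
$(x,\xi)\in K_\gamma$, then $\gamma=(x+a,\xi+b)$ with $|a|,|b|\le r$. Thus
the last line of (\ref{eqn:osc}) dominates $|S-F|$ everywhere, and
(\ref{eqn:norms}) yields
\[
 \|S-F\|_2\le 2r\|F_D\|_2+4\pi r\|F_X\|_2+8\pi r^2\|F_{DX}\|_2
 \le\varepsilon_{\vf}(r)\,\|\vg\|.
\]
Since $\|S\|_2^2=\sum_\gamma|K_\gamma|\,|\langle\vg,\vf_\gamma\rangle|^2$ and
$\|F\|_2=\|\vg\|$, the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
For $\Gamma=\MM(\ZZ^2)$, take $K_\gamma=\gamma+\MM([-1/2,1/2)^2)$ and
$r=\|\MM\|$. All cells have measure $|\det\MM|$. If
$\varepsilon_{\vf}(r)<1$, Proposition \ref{prop:samp} therefore gives the
frame bounds $(1\mp\varepsilon_{\vf}(r))^2/|\det\MM|$. It follows that
$C\in(0,1]$ is admissible as soon as
\begin{equation}\label{eqn:crit}
 \varepsilon_{\vf}(r)\le r/C\qquad\mbox{for all }0<r<C.
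\end{equation}
Since $\varepsilon_{\vf}(r)\le r\,\varepsilon_{\vf}(1)$ for $r\le1$, this
holds for $C=1/\max(1,\varepsilon_{\vf}(1))$.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}

Let $E_d$ be the span of $h_0,\ldots,h_d$. For
$\varphi=\sum_{k=0}^dc_kh_k$, integration by parts and (\ref{eqn:hermite})
give
\[
 \|D\varphi\|_2^2+\|X\varphi\|_2^2
 =\langle-\varphi''+X^2\varphi,\varphi\rangle
 =\sum_{k=0}^d(2k+1)|c_k|^2\le(2d+1)\|\varphi\|_2^2.
\]
Hence $\|D\|_{E_d}$ and $\|X\|_{E_d}$ are at most $\sqrt{2d+1}$. The space
$E_d$ consists of all functions $p(t)e^{-t^2/2}$ with $p$ a polynomial of
degree at most $d$. So $X$ maps $E_d$ into $E_{d+1}$, and
\[
 \|DX\|_{E_d}\le\|D\|_{E_{d+1}}\|X\|_{E_d}
 \le\sqrt{(2d+3)(2d+1)}\le2(2d+1).
\]
Inserting these bounds in (\ref{eqn:eps}) and writing $\rho=r\sqrt{2d+1}$, we
obtain
\begin{equation}\label{eqn:final}
 \varepsilon_{\vh^d}(r)\le(2+4\pi)\rho+16\pi\rho^2
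 \le15\rho+54\rho^2\le18\rho\qquad\mbox{for }\rho\le1/18.
\end{equation}
This is (\ref{eqn:crit}) with $C=1/(18\sqrt{2d+1})$. \hfill$\Box$

\begin{rem}
The order $d^{-1/2}$ cannot be improved. Let $C$ be admissible for $\vh^d$,
and let $\MM=a\cdot{\rm Id}$ with $0<a<\sqrt2\,C$, so that
$\|\MM\|=a/\sqrt2<C$. Apply the upper frame inequality to $\vg=\vh^d$ and
keep only the term $\gamma=0$. This gives $d+1\le4/a^2$, and therefore
$C^*_{\vh^d}\le\sqrt{2/(d+1)}\le2/\sqrt{2d+1}$.
\end{rem}

\section*{Concluding remarks}

In \cite{Fu}, the constant $C_{\mathbb H}$ is inherited from the sampling
theorem on the Heisenberg group, and no numerical value is obtained. Our proof
makes no reference to that sampling constant. The value $1/18$ has not been
optimized.

The frame property alone is completely understood for lattices. Using the
Weierstrass $\sigma$-function and interpolation in Fock space, Gr\"ochenig
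and Lyubarskii \cite[Theorem 1.1]{GrLy} showed that $\GG(\vh^d,\MM(\ZZ^2))$
is a frame if and only if $|\det\MM|<1/(d+1)$. (Their Hermite functions
differ from ours by a dilation, which does not affect this condition.) Abreu
\cite{Ab} related this result to sampling of polyanalytic functions. The
criterion covers many more lattices than Theorem \ref{thm:main2}, but it does
not supply the frame bounds, uniform in $d$, that the theorem asserts.

We close with irregular sampling sets. Suppose that distinct points of
$\Gamma\subset\RR^2$ are at least $2s>0$ apart, and that every point of the
plane is within distance $r$ of $\Gamma$. Assign each point of the plane to a
nearest point of $\Gamma$, breaking ties by a fixed enumeration. The
resulting cells satisfy the hypothesis of Proposition \ref{prop:samp}, and
$\pi s^2\le|K_\gamma|\le\pi r^2$. If $18r\sqrt{2d+1}<1$, then
(\ref{eqn:final}) shows that $\GG(\vh^d,\Gamma)$ is a frame with bounds
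\[
 \frac{\big(1-18r\sqrt{2d+1}\big)^2}{\pi r^2}
 \qquad\mbox{and}\qquad
 \frac{\big(1+18r\sqrt{2d+1}\big)^2}{\pi s^2}.
\]
For arbitrary $r$, it follows that $\GG(\vh^d,a\Gamma)$ is a frame for
{\em every} $0<a<1/(18r\sqrt{2d+1})$. The corresponding statement in the
concluding remarks of \cite{Fu} is restricted to almost every $a$, because
the continuity theorem used there is a result about lattices.

\begin{thebibliography}{99}

\bibitem{Ab} L.~D.~Abreu, {\em Sampling and interpolation in Bargmann--Fock
spaces of polyanalytic functions}, Appl. Comput. Harmon. Anal. {\bf 29}
(2010), 287--302.

\bibitem{FeGr} H.~G.~Feichtinger and K.~Gr\"ochenig, {\em Banach spaces
related to integrable group representations and their atomic decompositions,
I}, J. Funct. Anal. {\bf 86} (1989), 307--340.

\bibitem{FeKa} H.~G.~Feichtinger and N.~Kaiblinger, {\em Varying the
time-frequency lattice of Gabor frames}, Trans. Amer. Math. Soc. {\bf 356}
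(2004), 2001--2023.

\bibitem{Fo} G.~B.~Folland, {\em Fourier Analysis and Its Applications},
Brooks/Cole, Pacific Grove, 1992.

\bibitem{Fu} H.~F\"uhr, {\em Simultaneous estimates for vector-valued Gabor
frames of Hermite functions}, Adv. Comput. Math. {\bf 29} (2008), 357--373.
We refer to the version arXiv:math/0608050.

\bibitem{FuGr} H.~F\"uhr and K.~Gr\"ochenig, {\em Sampling theorems on
locally compact groups from oscillation estimates}, Math. Z. {\bf 255}
(2007), 177--194.

\bibitem{GrLy} K.~Gr\"ochenig and Yu.~Lyubarskii, {\em Gabor (super)frames
with Hermite functions}, Math. Ann. {\bf 345} (2009), 267--286.

\bibitem{PT} P.~Pfeiffer and M.~T\"aufer, {\em Magnetic Bernstein
inequalities and spectral inequality on thick sets for the Landau operator},
arXiv:2309.14902.

\bibitem{SZ1} W.~Sun and X.~Zhou, {\em Irregular wavelet/Gabor frames}, Appl.
Comput. Harmon. Anal. {\bf 13} (2002), 63--76.

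\bibitem{SZ2} W.~Sun and X.~Zhou, {\em Irregular Gabor frames and their
stability}, Proc. Amer. Math. Soc. {\bf 131} (2003), 2883--2893.

\end{thebibliography}

\end{document}
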